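\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\vv}[1]{\mathsf{#1}}
\newcommand{\FL}{\mathsf{FL_{ew}}}
\newcommand{\join}{\vee}
\newcommand{\meet}{\wedge}
\newcommand{\imp}{\rightarrow}
\newcommand{\bi}{\leftrightarrow}
\newcommand{\app}{\approx}
\newcommand{\sse}{\subseteq}
\newcommand{\f}{\varphi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cell}{cell}

\begin{document}
\title{Projectivity, homotopy and undecidability in bounded\\ commutative integral residuated lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the finitely presented projective algebras in every variety of bounded commutative integral residuated lattices that satisfies an identity $\neg x^m\join\neg(\neg x)^m\app 1$, and so in every variety of MTL-algebras. The characterization leads to a dichotomy. If the orders of the nilpotent elements are bounded, then unification is directed. If they are not, then from a finite connected simplicial complex one can compute a finitely presented algebra which is projective if and only if it has a most general unifier, if and only if the complex is contractible. In this second case projectivity, the existence of a most general unifier and unification with parameters are all undecidable, and the unification type is nullary. This applies to MTL-algebras, BL-algebras and MV-algebras and, by way of regular elements, to the variety of all divisible $\FL$-algebras.
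\end{abstract}

\section{Introduction}

This paper is about recognizing the finitely presented projective algebras in a variety of bounded commutative integral residuated lattices, or $\FL$-algebras. These varieties are the algebraic counterparts of the substructural logics with exchange and weakening \cite{GJKO}. By the work of Ghilardi \cite{Ghi97}, their finitely presented projective members govern unification in those logics.

Aglian\`o and Ugolini \cite{AU} proposed to study projectivity in this setting uniformly, rather than one variety at a time. They proved, among other things, that a finitely presented algebra in a locally finite variety of BL-algebras is projective exactly when it maps onto the two-element Boolean algebra $\alg 2$ (see also \cite{Dzik}). For Heyting algebras there is a more involved, but still effective, criterion \cite{Ghi99}.

For MV-algebras the answer is of a different kind. Finitely presented MV-algebras are dual to rational polyhedra, and by results of Cabrer and Mundici \cite{CM} and of Cabrer \cite{Cab} the projective ones correspond to the contractible polyhedra that satisfy certain arithmetical conditions. Marra and Spada \cite{MS} used the universal cover of the circle to show that MV-algebras have nullary unification type, and Ugolini \cite{Ugo} obtained the same conclusion for Wajsberg hoops. All these results rest on the representation of free algebras by piecewise linear functions. Nothing comparable is available for the variety $\vv{MTL}$ generated by all totally ordered $\FL$-algebras, let alone for its arbitrary subvarieties.

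We will show that the appearance of topology does not depend on any representation. Call a variety \emph{separated} if it satisfies $\neg x^m\join\neg(\neg x)^m\app 1$ for some $m$. Every variety of MTL-algebras is separated, and so is every variety with unitary unification. In a separated variety, homotopies given by terms can be concatenated. As a consequence, a finitely presented algebra is projective if and only if it is locally projective and contractible, in a purely algebraic sense. This is an analogue of Borsuk's description of absolute retracts as contractible absolute neighborhood retracts \cite{Bor}.

What contractibility means depends on the nilpotent elements. If their orders are bounded, it just means mapping onto $\alg 2$, which is the condition found in \cite{AU}. Our main result concerns all the other separated varieties. To a finite connected simplicial complex $K$ we associate a finitely presented algebra $\alg A_K$, and we prove that $\alg A_K$ is projective if and only if it has a most general unifier, if and only if $K$ is contractible (Theorems \ref{thm:proj} and \ref{thm:main}). Hence no algorithm recognizes projectivity in any of these varieties, and no algorithm decides whether a most general unifier exists. Unification and admissibility with parameters are undecidable as well. This holds in particular for \L ukasiewicz logic, where admissibility without parameters is PSPACE-complete \cite{Jer}. It also follows that every variety of MTL-algebras is either unitary or nullary.

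For MV-algebras, the link between projectivity and contractibility is in substance contained in \cite{CM,Cab}. As far as we know, the equivalence with the existence of a most general unifier and the undecidability of unification with parameters are new even in that case. In Section \ref{sec:regular} we extend the main result to the varieties that satisfy only the double negation of the identity above, which include all divisible varieties. The variety $\FL$ itself is not among them, and for it the problem of recognizing projective algebras remains open.

\section{Preliminaries}

An algebra is \emph{projective} in a variety $\vv V$ if it is a retract of a free algebra of $\vv V$. All varieties in this paper are nontrivial. We write tuples as single letters and apply operations to them componentwise. Since every algebra is a subdirect product of subdirectly irreducible ones, it is enough to check identities and quasi-identities in the latter; we will do so without further comment.

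\subsection{Bounded commutative integral residuated lattices}

An \emph{$\FL$-algebra} is an algebra $\langle C,\join,\meet,\cdot,\imp,0,1\rangle$ where $\langle C,\join,\meet,0,1\rangle$ is a bounded lattice, $\langle C,\cdot,1\rangle$ is a commutative monoid, and $ab\le c$ if and only if $a\le b\imp c$. We put $\neg a=a\imp 0$ and $a\bi b=(a\imp b)\meet(b\imp a)$, and $\neg a^k$ always means $\neg(a^k)$. Following \cite{AU}, we denote by $\vv{HL}$ the variety of \emph{divisible} $\FL$-algebras, defined by $x(x\imp y)\app x\meet y$. Then $\vv{BL}=\vv{MTL}\cap\vv{HL}$, and $\vv{MV}$ consists of the members of $\vv{HL}$ satisfying $\neg\neg x\app x$. The following facts are standard \cite{GJKO}.

\begin{lemma}\label{lem:basic}
In a variety of $\FL$-algebras:
\begin{enumerate}
\item for every term $t$ there is $L\ge1$ such that, in every algebra, if $u\le a_i\bi b_i$ for all $i$, then $u^L\le t(a)\bi t(b)$;
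\item $\{0,1\}$ is a subuniverse of every algebra;
\item in a subdirectly irreducible algebra, $a\join b=1$ implies $a=1$ or $b=1$.
\end{enumerate}
\end{lemma}

We call $L$ a \emph{Lipschitz constant} for $t$; any positive bound on the number of occurrences of variables in $t$ will do. By a \emph{Lipschitz expansion} we mean a variety of $\FL$-algebras with additional operations in which (1) and (2) still hold. Its members have the same congruences as their reducts, so (3) holds as well. The proofs in Sections \ref{sec:sep}--\ref{sec:unif} use nothing else about arbitrary terms, and so they apply to Lipschitz expansions. This will be needed in Section \ref{sec:regular}.

Every finitely presented algebra of $\vv V$ is isomorphic to the algebra $\alg A_\f$ presented by a single relation $\f(x_1,\dots,x_d)\app 1$. A \emph{solution} of $\f$ in $\alg C\in\vv V$ is a tuple $a\in C^d$ with $\f(a)=1$. A \emph{retraction} for $\f$ is a $d$-tuple of terms $r(x)$ such that, in every algebra of $\vv V$, $r(a)$ is a solution for every $a$, and $r(a)=a$ for every solution $a$. The algebra $\alg A_\f$ is projective if and only if $\f$ has a retraction \cite{Ghi97}.

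An element $u$ is \emph{nilpotent} if $u^N=0$ for some $N$, and the least such $N$ is its \emph{order}. We say that $\vv V$ has \emph{bounded index} if there is a common bound on the orders of the nilpotent elements of its members, and \emph{unbounded index} otherwise. In the second case there are elements of arbitrarily large order in subdirectly irreducible members of $\vv V$. Locally finite varieties have bounded index, while every variety containing $\vv{MV}$ has unbounded index.

Finally, we will often use the term
\[
[x,y]_t=(x\meet y)\join(x\meet\neg t)\join(y\meet t).
\]
It satisfies $[x,y]_0\app x$, $[x,y]_1\app y$ and $[x,x]_t\app x$, and its value lies between $x\meet y$ and $x\join y$.

\subsection{Simplicial complexes}

A \emph{complex} is a family $K$ of subsets of $\{1,\dots,n\}$, $n\ge 1$, that contains the singletons and is closed under subsets. For a tuple $x$ we let $\supp x=\{i: x_i\ne0\}$, and for a bounded lattice $C$ we put
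\[
K(C)=\{x\in C^n : \supp x\in K \text{ and } x_i=1 \text{ for some } i\}.
\]
We write $o_i$ for the tuple with $1$ in position $i$ and $0$ elsewhere. The space $|K|=K([0,1])$ is a union of faces of the cube $[0,1]^n$, and rescaling identifies it with the usual geometric realization of $K$. Distances are always taken in the supremum norm.

Two continuous maps into $|K|$ are \emph{contiguous} if at each point the union of the supports of their values belongs to $K$. Linear interpolation, followed by rescaling, gives a homotopy between contiguous maps which is stationary wherever they agree.

Besides elementary algebraic topology, we need two results. The first is due to S.~P.~Novikov; see the appendix of \cite{Tan} for this formulation.

\begin{theorem}\label{thm:novikov}
There is no algorithm that decides, given a complex $K$, whether $|K|$ is contractible.
\end{theorem}

Since connectedness is decidable, the same is true for connected complexes.

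\begin{theorem}[{\cite[Chapitre IV]{Ser}}]\label{thm:serre}
Let $X$ be a simply connected compact polyhedron and $F$ a field. If $H_i(X;F)\neq0$ for some $i>0$, then the loop space of $X$ has nonzero homology over $F$ in infinitely many degrees.
\end{theorem}

\section{Projectivity in separated varieties}\label{sec:sep}

A variety is \emph{separated} if, for some $m\ge 1$, it satisfies
\begin{equation}
\neg x^m\join\neg(\neg x)^m\app 1. \tag{$S_m$}
\end{equation}
For $m=1$ this is the Stone identity. In a chain we have $a\le\neg a$ or $\neg a\le a$, so $a^2=0$ or $(\neg a)^2=0$; hence $\vv{MTL}$ satisfies $(S_2)$. Until Section \ref{sec:regular}, and unless we say otherwise, $\vv V$ is a variety satisfying $(S_m)$. We put
\[
h_0(x)=\neg x^m,\qquad h_1(x)=\neg(\neg x)^m,\qquad \lambda_k(x)=h_1(x^k).
\]
Note that $h_0(0)=h_1(1)=1$ and $h_0(1)=h_1(0)=0$.

\begin{lemma}\label{lem:threshold}
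In a subdirectly irreducible algebra of $\vv V$:
\begin{enumerate}
\item $h_0(a)=1$ or $h_1(a)=1$; that is, $a^m=0$ or $(\neg a)^m=0$;
\item $\lambda_k(a)=0$ if $a^k=0$, and $\lambda_k(a)=1$ if $a^{km}\ne0$;
\item if $a_0a_1\cdots a_j=0$, then $a_i^{m^j}=0$ for some $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem:basic}(3), and the second from the first. We prove (3) by induction on $j$, the case $j=0$ being trivial. If $a_0^m=0$ we are done. Otherwise $a_1^m\cdots a_j^m\le(\neg a_0)^m=0$, and the induction hypothesis applies to $a_1^m,\dots,a_j^m$.
\end{proof}

A \emph{map} from $\psi(y)$ to $\f(x)$ is a tuple of terms $f(y)$ that sends solutions of $\psi$ to solutions of $\f$ in every algebra of $\vv V$. A \emph{homotopy} from a map $f$ to a map $g$ is a tuple of terms $H(y,t)$ such that, for every solution $b$ of $\psi$ and every element $c$,
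\[
H(b,c) \text{ is a solution of } \f,\qquad H(b,0)=f(b),\qquad H(b,1)=g(b).
\]

\begin{lemma}\label{lem:concat}
Homotopy is an equivalence relation on the maps from $\psi$ to $\f$.
\end{lemma}

\begin{proof}
Reflexivity is clear, and for symmetry we replace $t$ by $\neg t$. For transitivity we use the Mal'cev term
\[
\mu(x,y,z)=((x\imp y)\imp z)\meet((z\imp y)\imp x),
\]
which satisfies $\mu(x,y,y)\app x$ and $\mu(y,y,z)\app z$. Given homotopies $H$ from $f$ to $g$ and $H'$ from $g$ to $g'$, consider
\begin{equation}\label{eq:concat}
\mu\big(H(y,h_1(t)),\ g(y),\ H'(y,t^m)\big).
\end{equation}
Let $b$ be a solution of $\psi$ in a subdirectly irreducible algebra, and let $c$ be any element. Either $c^m=0$, and the value of \eqref{eq:concat} at $(b,c)$ is $H(b,h_1(c))$, or $h_1(c)=1$, and it is $H'(b,c^m)$. In both cases it is a solution of $\f$. For $c=0$ it is $f(b)$, and for $c=1$ it is $g'(b)$.
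\end{proof}

We call $\f(x_1,\dots,x_d)$ \emph{contractible} if it has a solution $v\in\{0,1\}^d$ such that the constant map $v$ is homotopic to the identity map of $\f$. We call $\f$ \emph{locally projective} if there are a tuple of terms $\rho(x)$ and a number $k\ge1$ such that, in every subdirectly irreducible algebra of $\vv V$,
\begin{itemize}
\item $\rho(a)=a$ whenever $a$ is a solution;
\item $\rho(a)$ is a solution whenever $\f(a)^k\ne0$.
\end{itemize}
Thus $\rho$ is only required to correct the tuples that come close to being solutions.

\begin{theorem}\label{thm:borsuk}
In a separated variety, $\alg A_\f$ is projective if and only if $\f$ is locally projective and contractible. In this case, if $\rho$ and $k$ witness local projectivity, there is a retraction $r$ such that $r(a)=\rho(a)$ whenever $\f(a)^{km^2}\ne0$ in a subdirectly irreducible algebra.
\end{theorem}

\begin{proof}
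A retraction $r$ witnesses local projectivity, and $r(x_1\meet t,\dots,x_d\meet t)$ is a homotopy from the constant $r(0,\dots,0)$ to the identity.

Conversely, let $\rho$ and $k$ be given, and let $H$ be a homotopy from $v\in\{0,1\}^d$ to the identity. Put $s=\lambda_k(\f(x))$, $t=\lambda_{km}(\f(x))$ and
\[
r_i(x)=\begin{cases} H_i(\rho(x),t)\meet s & \text{if } v_i=0,\\ H_i(\rho(x),t)\join\neg s & \text{if } v_i=1.\end{cases}
\]
Evaluate at a tuple $a$ in a subdirectly irreducible algebra, and let $\varepsilon=\f(a)$. There are three cases.
\begin{itemize}
\item If $\varepsilon^k=0$, then $s=0$, so $r(a)=v$.
\item If $\varepsilon^k\ne0$ and $\varepsilon^{km}=0$, then $\rho(a)$ is a solution and $t=0$. Hence $H(\rho(a),t)=v$, and again $r(a)=v$.
\item If $\varepsilon^{km}\ne0$, then $\rho(a)$ is a solution and $s=1$, so $r(a)=H(\rho(a),t)$.
\end{itemize}
In each case $r(a)$ is a solution. If $\varepsilon^{km^2}\ne0$, then $s=t=1$ and $r(a)=\rho(a)$. In particular $r$ fixes every solution.
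\end{proof}

When the index is bounded, the second condition takes a familiar form.

\begin{corollary}\label{cor:bounded}
Let $\vv V$ be separated and of bounded index. Then any two maps from $\psi$ to $\f$ are homotopic. Hence $\alg A_\f$ is projective if and only if $\f$ is locally projective and $\alg 2$ is a homomorphic image of $\alg A_\f$.
\end{corollary}

\begin{proof}
Let $k$ bound the orders of the nilpotent elements. By Lemma \ref{lem:threshold}(2), $\lambda_k$ takes only the values $0$ and $1$ in a subdirectly irreducible algebra. So $[f,g]_{\lambda_k(t)}$ is a homotopy from $f$ to $g$.
\end{proof}

\section{The algebra of a simplicial complex}\label{sec:complex}

In this section we show that, when the index is unbounded, algebraic contractibility includes the topological notion. Fix a complex $K$ on $\{1,\dots,n\}$, and let $e=m^n$ and $M=em$. The algebra $\alg A_K$ has generators $p_1,\dots,p_n,q_1,\dots,q_n$ and relations
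\begin{align}
&\neg p_i^M\le q_i,\qquad \neg q_i^M\le p_i &&(1\le i\le n),\tag{R1}\\
&p_1\cdots p_n\app0,\qquad \prod_{i\in S}q_i\app0 &&(S\sse\{1,\dots,n\},\ S\notin K).\tag{R2}
\end{align}
Let $\kappa$ be the meet of the negations of the products in (R2). Let $\f_K$ be the meet of $\kappa$ and of all the terms $\neg p_i^M\imp q_i$ and $\neg q_i^M\imp p_i$, so that $\alg A_K=\alg A_{\f_K}$.

The $i$-th pair of inequalities in (R1) holds as soon as $p_i=1$ or $q_i=1$. Conversely, when it holds, $p_i^M=0$ implies $q_i=1$, and $q_i^M=0$ implies $p_i=1$. Moreover (R1) is preserved by increasing the entries of a tuple, and (R2) by decreasing them. Thus a tuple lying between two solutions is a solution. In particular, \emph{two maps $f,g$ into $\f_K$ with $f\le g$ on solutions are homotopic}, by means of $[f,g]_t$.

\begin{lemma}\label{lem:local}
The term $\f_K$ is locally projective, with witnesses $\rho$ and $k$ computable from $K$ and $m$.
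\end{lemma}

\begin{proof}
Let $\alpha$ replace $p_i$ by $p_i\join\neg q_i^M$ and $q_i$ by $q_i\join\neg p_i^M$. Let $\beta$ replace each variable $z$ by $z\cdot(\kappa\join\lambda_e(z))$. Both fix the solutions, and hence so does $\rho(x)=\beta(\alpha(x))$. Let $L$ be a Lipschitz constant for $\kappa$, and let $k=e(L+1)$.

Suppose that $\varepsilon=\f_K(a)$ satisfies $\varepsilon^k\ne0$ in a subdirectly irreducible algebra, and let $b=\alpha(a)$. Then $b$ satisfies (R1), because negation reverses the order. We have $\varepsilon\le a_z\bi b_z$ for every variable $z$, and $\varepsilon\le\kappa(a)$. Hence $\varepsilon^{L+1}\le\kappa(b)$, so that $\kappa(b)^e\ne0$.

Consider a product $z_1\cdots z_j$ occurring in (R2). Since $\kappa(b)\,b_{z_1}\cdots b_{z_j}=0$ and $j\le n$, by Lemma \ref{lem:threshold}(3) one of its variables $z$ satisfies $b_z^e=0$. Then $\beta(b)_z=b_z\,\kappa(b)$. As $\beta(b)\le b$, the product vanishes at $\beta(b)$. Thus $\beta(b)$ satisfies (R2).

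It remains to see that $\beta$ preserves (R1). If $\beta$ changes the entry $p_i$ of $b$, then $\lambda_e(p_i)\ne1$, so $p_i^M=0$ and $q_i=1$. This entry $q_i$ is not changed by $\beta$, and therefore the $i$-th pair of inequalities still holds. The same is true with $p_i$ and $q_i$ exchanged.
\end{proof}

We compare the solutions of $\f_K$ with $K(C)$ by means of the tuples of terms
\[
\iota(x)=(p,q),\ \text{ where } p_i=h_0(x_i),\ q_i=h_1(x_i),\qquad\text{and}\qquad \pi(p,q)=(\neg\lambda_e(p_i))_{i\le n}.
\]

\begin{lemma}\label{lem:compare}
Let $\alg C\in\vv V$ be subdirectly irreducible.
\begin{enumerate}
\item If $x\in K(C)$, then $\iota(x)$ is a solution of $\f_K$ and $\supp\pi\iota(x)\sse\supp x$.
\item If $(p,q)$ is a solution, then $\pi(p,q)\in K(C)$, and $q_i=1$ for all $i\in\supp\pi(p,q)$.
\item Let $(p,q)$ be a solution, let $y\in K(C)$ with $\supp y\sse\supp\pi(p,q)$, and let $\iota(y)=(p',q')$. Then
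\[
(p,q)\ \ge\ (p\meet p',q)\ \le\ (p',q)\ \ge\ (p',q'),
\]
and all four tuples are solutions.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The tuple $\iota(x)=(p,q)$ satisfies (R1) by Lemma \ref{lem:threshold}(1). Some $x_i$ is $1$, and then $p_i=0$. Every $S\notin K$ contains an $i$ with $x_i=0$, and then $q_i=0$. This gives (R2). Finally, if $x_i=0$, then $p_i=1$ and $\neg\lambda_e(p_i)=0$.

(2) By Lemma \ref{lem:threshold}(3) some $p_i^e$ is $0$, so some entry of $\pi(p,q)$ is $1$. If $i\in\supp\pi(p,q)$, then $\lambda_e(p_i)\ne1$, so $p_i^M=0$ and $q_i=1$. By (R2) this support belongs to $K$.

(3) If $i\in\supp y$, then $q_i=1$ by (2). If $i\notin\supp y$, then $p_i'=1$ and $q_i'=0$. It follows that $q\ge q'$ and that the two middle tuples satisfy (R1). They satisfy (R2) because $(p,q)$ and $(p',q')$ do.
\end{proof}

Next we approximate continuous maps by terms. For this we need partitions of unity.

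\begin{lemma}\label{lem:partition}
For every $P\ge1$ there are unary terms $b_0,\dots,b_P$ such that, for every element $a$ of a subdirectly irreducible algebra of $\vv V$:
\begin{enumerate}
\item $b_j(a)=1$ for some $j$;
\item $\{j: b_j(a)\ne0\}$ consists of one integer or of two consecutive integers;
\item this set is $\{0\}$ if $a=0$, and it is $\{P\}$ if $a=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau_i=\lambda_{m^{i-1}}(x)$ for $1\le i\le 2P$, let $\tau_{-1}=1$ and $\tau_{2P+2}=0$, and put
\[
b_j=\tau_{2j-1}\meet\neg\tau_{2j+2}.
\]
Let $J$ be the least $i\in\{1,\dots,2P\}$ with $a^{m^i}=0$, or $2P$ if there is none. By Lemma \ref{lem:threshold}(2), $\tau_i(a)=1$ for $i<J$ and $\tau_i(a)=0$ for $i>J$. Hence $b_j(a)=1$ for $j=\lfloor J/2\rfloor$, and $b_j(a)\ne0$ implies $2j-1\le J\le 2j+2$. This proves (1) and (2), and (3) is a direct computation.
\end{proof}

For a tuple $a\in C^d$, let $\cell_P(a)\sse[0,1]^d$ be the box whose $l$-th side is the convex hull of $\{j/P: b_j(a_l)\ne0\}$. Its diameter is at most $1/P$, and its $l$-th side is $\{a_l\}$ whenever $a_l\in\{0,1\}$.

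\begin{lemma}\label{lem:realize}
Let $Y$ be a union of faces of $[0,1]^d$ and let $\Gamma\colon Y\to|K|$ be continuous. There are $P\ge1$ and an $n$-tuple $G$ of $d$-ary terms with the following property. If $\alg C\in\vv V$ is subdirectly irreducible, $a\in C^d$ and $\cell_P(a)\sse Y$, then $G(a)\in K(C)$ and
\[
\supp G(a)\sse\supp\Gamma(\xi)\qquad\text{for all }\xi\in\cell_P(a).
\]
\end{lemma}

\begin{proof}
Choose $P$ so that points of $Y$ at distance at most $1/P$ have images at distance less than $1$. For each $g\in\{0,\dots,P\}^d$ with $g/P\in Y$, choose an index $f(g)$ with $\Gamma(g/P)_{f(g)}=1$. Put
\[
G_i(x)=\bigvee_{f(g)=i}\ \bigwedge_{l=1}^d b_{g_l}(x_l).
\]
If the meet indexed by $g$ is nonzero at $a$, then $g/P\in\cell_P(a)$, and so $\Gamma(\xi)_{f(g)}>0$ for all $\xi\in\cell_P(a)$. This gives the inclusion, and in particular $\supp G(a)\in K$. By Lemma \ref{lem:partition}(1) there is a $g$ with $b_{g_l}(a_l)=1$ for all $l$. Then $g/P\in Y$ and $G_{f(g)}(a)=1$.
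\end{proof}

\begin{proposition}\label{prop:sufficient}
If $|K|$ is contractible, then $\alg A_K$ is projective in $\vv V$.
\end{proposition}

\begin{proof}
Take a continuous $\Gamma\colon|K|\times[0,1]\to|K|$ with $\Gamma(\xi,0)=o_1$ and $\Gamma(\xi,1)=\xi$, and let $P$ and $G$ be given by Lemma \ref{lem:realize}. Let $\alg C$ be subdirectly irreducible and $x\in K(C)$. Every $\xi\in\cell_P(x)$ belongs to $|K|$ and satisfies $\supp\xi\sse\supp x$. Hence
\[
G(x,c)\in K(C)\ \text{ for all } c\in C,\qquad G(x,0)=o_1,\qquad \supp G(x,1)\sse\supp x.
\]
By Lemma \ref{lem:compare}(1) and (2), $\iota(G(\pi(p,q),t))$ is a homotopy from the constant $\iota(o_1)$ to the map $\iota(G(\pi(p,q),1))$. By Lemma \ref{lem:compare}(3), the latter is joined to the identity by a sequence of maps in which consecutive members are comparable, and hence homotopic. So $\f_K$ is contractible by Lemma \ref{lem:concat}, and we conclude by Lemma \ref{lem:local} and Theorem \ref{thm:borsuk}.
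\end{proof}

For the converse we must pass from terms to continuous maps. The powers of a nilpotent element will serve as a subdivision of the unit interval. Let $u\in C$ have order $N$. For $g\in\{0,\dots,N\}^d$ put $u_g=(u^{N-g_1},\dots,u^{N-g_d})$, and say that $u_g$ is \emph{near} $\xi\in[0,1]^d$ if $\|N\xi-g\|<1$. Every $\xi$ has a tuple near it. If $\xi_l\in\{0,1\}$, then the $l$-th entry of every such tuple is $\xi_l$.

\begin{lemma}\label{lem:extract}
Let $u\in C$ have order $N$, and let $w$ be an $n$-tuple of $d$-ary terms with Lipschitz constant $L<N$ such that $w(C^d)\sse K(C)$. Then there is a continuous map $\widehat w\colon[0,1]^d\to|K|$ such that, for all $\xi$:
\begin{enumerate}
\item if $i\in\supp\widehat w(\xi)$, then $w_i(a)=1$ for some $a$ near $\xi$;
\item $\supp\widehat w(\xi)\sse\supp w(a)$ for every $a$ near $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi(s)=\min(1,\max(0,2-2s))$, and put
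\[
\widehat w_i(\xi)=\max\{\chi(\|N\xi-g\|) : w_i(u_g)=1\},
\]
where the maximum of the empty set is $0$. This is continuous and satisfies (1). Some $g$ has $\|N\xi-g\|\le1/2$, so some entry of $\widehat w(\xi)$ is $1$. If $u_g$ and $u_{g'}$ are both near $\xi$, then $\|g-g'\|\le1$. Since $u\le u^j\bi u^{j+1}$ for all $j$, it follows that $w_i(u_g)=1$ implies $w_i(u_{g'})\ge u^L\ne0$. This proves (2), and hence $\widehat w(\xi)\in|K|$.
\end{proof}

We can now determine when $\alg A_K$ is projective.

\begin{theorem}\label{thm:proj}
Let $\vv V$ be a separated variety.
\begin{enumerate}
\item If $\vv V$ has bounded index, then $\alg A_K$ is projective for every complex $K$.
\item If $\vv V$ has unbounded index, then $\alg A_K$ is projective if and only if $|K|$ is contractible. Hence it is undecidable whether a finite presentation defines a projective algebra of $\vv V$.
\end{enumerate}
\end{theorem}

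\begin{proof}
Since $\iota(o_1)$ is a solution in $\alg 2$, (1) follows from Corollary \ref{cor:bounded} and Lemma \ref{lem:local}.

One direction of (2) is Proposition \ref{prop:sufficient}. For the other, let $r$ be a retraction for $\f_K$ and put $w(x)=\pi(r(\iota(x)))$. Choose a subdirectly irreducible $\alg C\in\vv V$ with a nilpotent element whose order exceeds a Lipschitz constant for $w$. By Lemma \ref{lem:compare}(2) we have $w(C^n)\sse K(C)$, so Lemma \ref{lem:extract} gives $\widehat w\colon[0,1]^n\to|K|$.

Let $\xi\in|K|$ and let $a$ be near $\xi$. Then $\supp a\sse\supp\xi$ and $a\in K(C)$. Thus $r$ fixes $\iota(a)$, and
\[
\supp\widehat w(\xi)\sse\supp\pi\iota(a)\sse\supp a\sse\supp\xi.
\]
So the identity of $|K|$ is contiguous to a map that extends to the cube, and $|K|$ is contractible. The last claim follows from Theorem \ref{thm:novikov}.
\end{proof}

\section{Unification}\label{sec:unif}

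A \emph{unifier} of $\f$ is a tuple of terms $\sigma$, in any finite set of variables, such that $\vv V\models\f(\sigma)\app1$. In other words it is a map from the term $1$ to $\f$. It is \emph{more general} than a unifier $\tau$ if $\vv V\models\tau\app\sigma(\theta)$ for some tuple of terms $\theta$. A \emph{most general unifier}, or \emph{mgu}, is more general than every unifier; for instance, a retraction is an mgu. By \cite{Ghi97} this preorder depends, up to equivalence, only on $\alg A_\f$.

The variety $\vv V$ is \emph{unitary} if every unifiable term has an mgu. It is \emph{nullary} if some unifier of some term lies below no maximally general one. The unifiers of $\f$ are \emph{directed} if any two of them have a common generalization, and in that case a maximally general unifier is an mgu. We say that unification in $\vv V$ is directed if this holds for every $\f$. Note that a homotopy between two unifiers is a common generalization of them.

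In \emph{unification with parameters} one is given a term $\psi(x,y)$ and asks for terms $r(x)$ with $\vv V\models\psi(x,r(x))\app1$. Such terms exist if and only if the rule $\psi/0$, with parameters $x$, is not admissible in the logic of $\vv V$.

\begin{theorem}\label{thm:param}
In a separated variety of unbounded index, unification with parameters and admissibility with parameters are undecidable.
\end{theorem}

\begin{proof}
Given $K$, compute $\rho$ and $k$ as in Lemma \ref{lem:local}, and let
\[
\psi_K(x,y)=\f_K(y)\meet\Big(\neg\f_K(x)^{km^2}\join\bigwedge_i\big(y_i\bi\rho_i(x)\big)\Big).
\]
If $\vv V\models\psi_K(x,r(x))\app1$, then $r$ is a retraction for $\f_K$, because $\rho$ fixes the solutions. Conversely, if $\alg A_K$ is projective, then the retraction given by Theorem \ref{thm:borsuk} satisfies this identity. By Theorem \ref{thm:proj}, the problem $\psi_K$ is solvable if and only if $|K|$ is contractible.
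\end{proof}

The next observation shows that every unitary variety is separated. For Heyting algebras it goes back to Ghilardi \cite{Ghi99}, and criteria of this kind for other logics are in \cite{GS,JerDir}. We include the short proof and make no claim of novelty for it.

\begin{proposition}\label{prop:directed}
Unification in a variety of $\FL$-algebras is directed if and only if the variety is separated and has bounded index.
\end{proposition}

\begin{proof}
The condition is sufficient by Corollary \ref{cor:bounded}. Conversely, let $\sigma$ be a common generalization of the unifiers $0$ and $1$ of $x\join\neg x$. There are tuples $v,v'$ over $\{0,1\}$ with $\sigma(v)=0$ and $\sigma(v')=1$. Let $\delta(t)=\sigma([v,v']_t)$, with Lipschitz constant $L$. In a subdirectly irreducible algebra $\delta$ takes only the values $0$ and $1$. Moreover $a^L\le\delta(a)$ and $(\neg a)^L\le\neg\delta(a)$, so $(S_L)$ holds. If $u^L\ne0$ in such an algebra, then the inequalities $\delta(u^{j+1})\ge u^L\delta(u^j)$ give $\delta(u^j)=1$ for all $j$, so $u$ is not nilpotent.
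\end{proof}

We return to our separated variety $\vv V$ and to the terms $\f_K$.

\begin{lemma}\label{lem:connected}
If $|K|$ is connected, then any two unifiers of $\f_K$ are homotopic.
\end{lemma}

\begin{proof}
A unifier $\sigma(y)$ is homotopic, by means of $\sigma(y\meet t)$, to the constant $v=\sigma(0,\dots,0)$. Pick $i\in\supp\pi(v)$. By Lemma \ref{lem:compare}(3), applied in $\alg 2$, the constant $v$ is homotopic to $\iota(o_i)$. Finally let $\{i,j\}$ be an edge of $K$, and let $x(t)$ have $h_0(t)$ in position $i$, $h_1(t)$ in position $j$ and $0$ elsewhere. Then $\iota(x(t))$ is a homotopy from $\iota(o_i)$ to $\iota(o_j)$.
\end{proof}

Our goal is to show that $\f_K$ can have an mgu only if $|K|$ is contractible. An mgu allows us to deform every family of paths into a family of paths of uniformly bounded length. As in Serre's work on geodesics \cite{Ser}, the homology of the loop space is an obstruction to this.

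We say that $\f$ \emph{has short paths} if there is $L_0$ with the following property. For every unifier $U(z,t)$, where $z$ is a tuple of variables, there is a unifier $U'(z,t,s)$ such that the variety satisfies
\begin{gather*}
U'(z,t,0)\app U(z,t),\qquad U'(z,0,s)\app U(z,0),\qquad U'(z,1,s)\app U(z,1),\\
(t\bi t')^{L_0}\le U'_i(z,t,1)\bi U'_i(z,t',1)\qquad\text{for all } i.
\end{gather*}

\begin{lemma}\label{lem:short}
In any variety of $\FL$-algebras, separated or not, a term with an mgu has short paths.
\end{lemma}

\begin{proof}
Let $\sigma$ be an mgu and let $L_0$ be a Lipschitz constant for the terms $\sigma([x,y]_t)$. Given $U$, write $U\app\sigma(\theta(z,t))$; any further variables in $\theta$ can be replaced by $0$. Then
\[
U'(z,t,s)=\sigma\Big(\big[\theta(z,t),\ [\theta(z,0),\theta(z,1)]_t\big]_s\Big)
\]
has the required properties.
\end{proof}

Let $\Omega$ be the space of loops of $|K|$ based at $o_1$. For $\ell\ge1$, let $\Omega_\ell$ consist of the loops that send each interval $[j/\ell,(j+1)/\ell]$ into a single closed simplex.

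\begin{lemma}\label{lem:loops}
Suppose that $\vv V$ has unbounded index and that $\f_K$ has short paths. Then there is $\ell$ such that every continuous map from a compact polyhedron to $\Omega$ is homotopic to a map into $\Omega_\ell$.
\end{lemma}

\begin{proof}
Let $L_1$ be the product of $L_0$ and a Lipschitz constant for $\pi$, and put $\ell=2L_1$.

We may take the polyhedron to be a union $Y$ of faces of a cube $[0,1]^d$. A map $Y\to\Omega$ is a continuous $\Gamma\colon Y\times[0,1]\to|K|$ with value $o_1$ on $Y\times\{0,1\}$. Extend it by $o_1$ on $[0,1]^d\times\{0\}$, and then to all of $[0,1]^{d+1}$ by the homotopy extension property. Let $P$ and $G$ be given by Lemma \ref{lem:realize} for this extension. Then $U(z,t)=\iota(G(z,t))$ is a unifier of $\f_K$. Take $U'$ as in the definition of short paths, and put $w=\pi(U')$.

Let $L$ be a Lipschitz constant for $w$ and for $b=(b_0,\dots,b_P)$. Choose a subdirectly irreducible $\alg C\in\vv V$ with an element $u$ of order $N>2L+4L_1$. Lemma \ref{lem:extract} gives a continuous map $\widehat w\colon[0,1]^{d+2}\to|K|$.

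By Lemma \ref{lem:partition}, Lemma \ref{lem:extract} also applies to $b$, with the path on the vertices $0,\dots,P$ in place of $K$. Identify the realization of this path linearly with $[0,1]$, the vertex $j$ going to $j/P$. We obtain a continuous $\nu\colon[0,1]\to[0,1]$ that fixes $0$ and $1$ and satisfies $\nu(\eta)\in\cell_P(c)$ for every $c$ near $\eta$. We apply $\nu$ to tuples componentwise. It maps each face of a cube into itself, and so does the linear homotopy from $\nu$ to the identity.

Consider a point $(\xi,\eta,\zeta)\in[0,1]^d\times[0,1]\times[0,1]$ with $\zeta=0$ or $\eta\in\{0,1\}$, and let $(a,c,c')$ be near it. Then $c'=0$ or $c\in\{0,1\}$, so $w(a,c,c')=\pi\iota(G(a,c))$. Since $\nu(\xi,\eta)\in\cell_P(a,c)$, Lemmas \ref{lem:extract}(2), \ref{lem:compare}(1) and \ref{lem:realize} give
\begin{equation}\label{eq:contig}
\supp\widehat w(\xi,\eta,\zeta)\sse\supp G(a,c)\sse\supp\Gamma(\nu(\xi,\eta)).
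\end{equation}
In particular $\widehat w(\xi,\eta,\zeta)=o_1$ when $\xi\in Y$ and $\eta\in\{0,1\}$. So the maps $\xi\mapsto\widehat w(\xi,\cdot,\zeta)$, for $\zeta\in[0,1]$, form a homotopy of maps $Y\to\Omega$. By \eqref{eq:contig}, $\widehat w(\cdot,\cdot,0)$ is contiguous to $\Gamma\circ\nu$. Hence the map at $\zeta=0$ is homotopic to the given one.

It remains to see that the map at $\zeta=1$ takes values in $\Omega_\ell$. Fix $\xi\in Y$ and an interval $I$ of length $1/\ell$, and let $T$ be the set of tuples that are near $(\xi,\eta,1)$ for some $\eta\in I$. For two members of $T$, the exponents of $u$ differ by at most $1$ in each of the first $d$ entries and by at most $N/\ell+2$ in the next one, while the last entry is $1$ in both. Now
\[
L+L_1(N/\ell+2)=L+N/2+2L_1<N.
\]
Therefore $u^{N-1}\le w_i(a)\bi w_i(a')$ for all $a,a'\in T$ and all $i$. Fix $a'\in T$. If $\eta\in I$ and $i\in\supp\widehat w(\xi,\eta,1)$, then $w_i(a)=1$ for some $a\in T$ by Lemma \ref{lem:extract}(1), and so $w_i(a')\ne0$. Thus $\widehat w(\xi,I,1)$ lies in the closed simplex spanned by $\supp w(a')\in K$.
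\end{proof}

\begin{proposition}\label{prop:serre}
If $\vv V$ has unbounded index, $|K|$ is connected and $\f_K$ has short paths, then $|K|$ is contractible.
\end{proposition}

\begin{proof}
Let $\ell$ be given by Lemma \ref{lem:loops}. Let $Q$ be the compact polyhedron of all $(\xi_0,\dots,\xi_\ell)\in|K|^{\ell+1}$ such that $\xi_0=\xi_\ell=o_1$ and consecutive points lie in a common closed simplex. A loop in $\Omega_\ell$ is contiguous to the piecewise linear loop with the same values at the points $j/\ell$. Hence the inclusion $\Omega_\ell\to\Omega$ factors through $Q$ up to homotopy.

Every homology class of $\Omega$ comes from a compact polyhedron. So by Lemma \ref{lem:loops} the map $H_*(Q;F)\to H_*(\Omega;F)$ is onto for every field $F$, and $H_*(\Omega;F)$ has finite total dimension. In degree $0$ this says that the fundamental group of $|K|$ is finite. Thus the universal cover $X$ of $|K|$ is a compact polyhedron, and its loop space is a component of $\Omega$. By Theorem \ref{thm:serre}, $X$ is acyclic over every field, hence over the integers; being simply connected, it is contractible. Its Euler characteristic is then $1$, and it is a multiple of the number of sheets of the covering. So $X=|K|$.
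\end{proof}

Putting everything together, we obtain the main result of the paper.

\begin{theorem}\label{thm:main}
Let $\vv V$ be a separated variety of unbounded index. For a connected complex $K$ the following are equivalent:
\begin{enumerate}
\item $|K|$ is contractible;
\item $\alg A_K$ is projective in $\vv V$;
\item $\f_K$ has a most general unifier;
\item $\f_K$ has a maximally general unifier.
\end{enumerate}
Consequently $\vv V$ is nullary, and it is undecidable whether a term has a most general unifier in $\vv V$.
\end{theorem}

\begin{proof}
Proposition \ref{prop:sufficient} shows that (1) implies (2), and (2) implies (3) since a retraction is an mgu. By Lemma \ref{lem:short} and Proposition \ref{prop:serre}, (3) implies (1). The unifiers of $\f_K$ are directed by Lemma \ref{lem:connected}, so (3) and (4) are equivalent. The term $\f_K$ always has the unifier $\iota(o_1)$, so any connected complex that is not contractible shows that $\vv V$ is nullary. Undecidability follows from Theorem \ref{thm:novikov}.
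\end{proof}

\begin{corollary}
Every separated variety, and in particular every variety of MTL-algebras, is either unitary or nullary.
\end{corollary}

\begin{proof}
Use Proposition \ref{prop:directed} if the index is bounded, and Theorem \ref{thm:main} otherwise.
\end{proof}

\section{Regular elements and divisible residuated lattices}\label{sec:regular}

The variety $\vv{HL}$ is not separated, since it contains all Heyting algebras. However, we only need $(S_m)$ to hold for the \emph{regular} elements, those with $\neg\neg a=a$.

Double negation is a nucleus on every $\FL$-algebra $\alg C$. Hence the regular elements form an $\FL$-algebra $R(\alg C)$, in which $\meet,\imp,0,1$ are inherited from $\alg C$, the product is $\neg\neg(ab)$ and the join is $\neg\neg(a\join b)$ \cite{GJKO}. The $k$-th power of $\neg\neg a$ in $R(\alg C)$ is $\neg\neg(a^k)$. We call a variety \emph{weakly separated} if, for some $m$, it satisfies
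\[
\neg\neg\big(\neg x^m\join\neg(\neg x)^m\big)\app1,
\]
that is, if $R(\alg C)$ satisfies $(S_m)$ for each of its members $\alg C$. If $\alg C$ is divisible, then $R(\alg C)$ is divisible and satisfies $\neg\neg x\app x$, so it is an MV-algebra (see also \cite{CT}). Thus $\vv{HL}$ is weakly separated.

In this section $\vv V$ is a weakly separated variety of unbounded index. We expand each $R(\alg C)$ by one operation for each $\FL$-term $t$, namely the restriction of $\neg\neg t$ to the regular elements. Let $\vv W$ be the variety generated by these expansions, for $\alg C\in\vv V$. If a power $u^L$ computed in $\alg C$ lies below a regular element, then so does $\neg\neg(u^L)$. It follows that the new operations inherit the inequalities of Lemma \ref{lem:basic}(1), which can be written as identities. So $\vv W$ is a Lipschitz expansion satisfying $(S_m)$. It has unbounded index, because the order of $\neg\neg u$ in $R(\alg C)$ is the order of $u$ in $\alg C$. Therefore the results of the previous sections apply to $\vv W$.

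For a term $t$ of $\vv W$, let $t^\circ$ be the $\FL$-term obtained by double negating each variable and replacing each operation by its definition. Thus $t^\circ(a)$ is the value of $t$ at $\neg\neg a$ in $R(\alg C)$. We put
\[
\f_K^\sharp(x)=\f_K^\circ(x)\meet\bigwedge_i(\neg\neg x_i\imp x_i).
\]
The solutions of $\f_K^\sharp$ in $\alg C$ are exactly the solutions of $\f_K$ in $R(\alg C)$.

\begin{lemma}\label{lem:regdirected}
If $|K|$ is connected, then the unifiers of $\f_K^\sharp$ in $\vv V$ are directed.
\end{lemma}

\begin{proof}
We first check that \eqref{eq:concat} still concatenates homotopies between unifiers of $\f_K^\sharp$. Evaluate the variables in $\alg C\in\vv V$, with $t$ taking the value $c$, and let $a,a',a''$ be the values of the three arguments of $\mu$. They are solutions of $\f_K$ in $R(\alg C)$. If $L$ is a Lipschitz constant for $H$ and $H'$, then
\[
h_1(c)^L\le a_i\bi a_i'\qquad\text{and}\qquad h_0(c)^L\le a_i'\bi a_i''.
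\]
The elements $h_0(c)$ and $h_1(c)$ are regular, these inequalities also hold in $R(\alg C)$, and there the join of $h_0(c)$ and $h_1(c)$ is $1$. So in every subdirectly irreducible quotient of $R(\alg C)$ we have $a=a'$ or $a'=a''$. Since $\mu$ involves only $\meet$ and $\imp$, it follows that $\mu(a,a',a'')$ is a solution. The values at $c=0$ and $c=1$ are as before.

Now a unifier $\sigma(y)$ is homotopic to the constant $\sigma(0,\dots,0)$. Any two constant unifiers are joined by a homotopy $H$ in $\vv W$, by Lemma \ref{lem:connected}, and hence by $H^\circ$ in $\vv V$. Thus any two unifiers are homotopic.
\end{proof}

\begin{theorem}\label{thm:weak}
Let $\vv V$ be a weakly separated variety of unbounded index. Then the four conditions of Theorem \ref{thm:main} remain equivalent, with $\f_K^\sharp$ and the algebra it presents in place of $\f_K$ and $\alg A_K$. The variety $\vv V$ is nullary, and the following problems are undecidable in $\vv V$:
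\begin{enumerate}
\item whether a finite presentation defines a projective algebra;
\item whether a term has a most general unifier;
\item unification with parameters, and admissibility with parameters.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $K$ be connected. If $|K|$ is contractible, then $\f_K$ has a retraction $r$ in $\vv W$, and $r^\circ$ is a retraction for $\f_K^\sharp$ in $\vv V$. A retraction is an mgu, and by Lemma \ref{lem:regdirected} so is any maximally general unifier.

Suppose that $\f_K^\sharp$ has an mgu in $\vv V$. By Lemma \ref{lem:short} it has short paths in $\vv V$. Given a unifier $U$ of $\f_K$ in $\vv W$, apply this property to $U^\circ$. The resulting terms $U'$ take regular values, so their restrictions to regular arguments are operations of $\vv W$. They satisfy the required identities, with the same $L_0$, in every $R(\alg C)$ and hence in $\vv W$. So $\f_K$ has short paths in $\vv W$, and $|K|$ is contractible by Proposition \ref{prop:serre}. This proves the equivalences, and with them nullarity and the undecidability of (1) and (2).

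For (3), let $\psi_K$ be as in the proof of Theorem \ref{thm:param}. If $r$ solves $\psi_K$ in $\vv W$, then $r^\circ$ solves $\psi_K^\circ$ in $\vv V$. If $r$ solves $\psi_K^\circ$ in $\vv V$, then the operations $\neg\neg r$ solve $\psi_K$ in $\vv W$. Hence $\psi_K^\circ$ is solvable in $\vv V$ if and only if $|K|$ is contractible.
\end{proof}

\begin{corollary}
The conclusions of Theorem \ref{thm:weak} hold for every variety that contains $\vv{MV}$ and is contained in the join of $\vv{MTL}$ and $\vv{HL}$. In particular they hold for $\vv{MV}$, $\vv{BL}$, $\vv{MTL}$, $\vv{HL}$ and the variety of involutive MTL-algebras.
\end{corollary}

\section{Conclusions}

We have seen that in a separated variety the orders of the nilpotent elements determine what contractibility means. When they are bounded, it reduces to the condition of \cite{AU}, and the study of projectivity becomes a local problem. When they are unbounded, no effective description of the finitely presented projective algebras can exist. Our reductions depend only on $m$, so a single family of presentations serves for all the varieties in the last corollary.

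Some cases are not settled by these methods. The variety $\FL$ is not weakly separated, because its involutive subvariety has the disjunction property \cite{GJKO}. On the other hand, $\FL$ is generated by its finite simple members \cite{KO}, and each of these satisfies some $(S_m)$. Thus $\FL$ is the join of an increasing chain of finitely based varieties in which projectivity is undecidable, but we do not know whether it is decidable in $\FL$ itself. Our arguments also use the constant $0$ throughout, so they say nothing about commutative integral residuated lattices without it. Finally, it would be interesting to know for which varieties of MTL-algebras of bounded index local projectivity is decidable, and which of them are unitary.

\end{document}
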